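\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

\title[Polynomial porosity of branch values]{Separation of fibers and polynomial porosity of branch values of BLD-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a majority version of Newman's theorem for BLD-maps from linearly locally contractible manifolds to Riemannian manifolds. It implies that, for a map of degree $m$, the $r$-neighborhood of the branch values has volume at most $Cmr^\eps$, with $C$ and $\eps>0$ independent of $m$.

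It follows that the branch values are $cm^{-\alpha}$-porous at all scales below a threshold independent of $m$. This answers a question of Zhong, whose bound was of order $m^{-(1+o(1))m}$. In dimensions $n\ge 3$, we show that the optimal exponent $\alpha$ grows at least linearly, and at most polynomially, with the contractibility constant.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the holes in the set of branch values of a map of bounded length distortion (a \emph{BLD-map}) of large degree. A theorem of Zhong \cite[Theorems 1.5 and 6.1]{Zh} asserts that, \emph{for a BLD-map of degree $m$ from a closed linearly locally contractible manifold to a closed Riemannian manifold, the branch values are uniformly porous below a scale independent of $m$, with porosity constant}
\begin{equation}\label{eq:zhong}
\delta_m=\frac12\left(\frac{c}{m+1}\right)^{m-1}.
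\end{equation}
For branched covers of the $2$-sphere by itself the correct order is $m^{-1/2}$ \cite[Theorem 1.8]{Zh}, since the Riemann--Hurwitz formula limits the number of branch values. In higher dimensions the branch values may form a fractal, and there is no such count. Zhong asks \cite[Question 9.1]{Zh} whether, for $n\ge3$, the bound \eqref{eq:zhong} can nevertheless be improved to a power of $m$. We show that it can.

A continuous, open and discrete map $f$ between metric spaces is \emph{$L$-BLD}, where $L\ge1$, if
\[
L\inv\operatorname{length}(\gamma)\le \operatorname{length}(f\circ\gamma)\le L\operatorname{length}(\gamma)
\]
for all paths $\gamma$; see \cite{MV,HR}. Its \emph{branch set} $B_f$ consists of the points where $f$ is not a local homeomorphism, and the points of $fB_f$ are its \emph{branch values}. A metric space has \emph{contractibility data} $(\lambda,r_*)$, where $\lambda\ge1$ and $r_*>0$, if the inclusion $B(x,r)\hookrightarrow B(x,\lambda r)$ is null-homotopic for all $x$ and all $r<r_*$.

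We work in the class of maps in Zhong's question. Let $n\ge2$, let $N$ be a closed connected oriented Riemannian $n$-manifold, and let $X$ be a closed connected oriented topological $n$-manifold with a compatible length metric having contractibility data $(\lambda,r_*)$. We call an orientation-preserving $L$-BLD map $f\colon X\to N$ an \emph{$(L,\lambda,r_*)$-cover}.

\begin{theorem}\label{thm:main}
There exist $\alpha,c>0$, depending only on $n$, $L$ and $\lambda$, and $R_0>0$, depending only on $N$ and $r_*$, with the following property. If $f\colon X\to N$ is an $(L,\lambda,r_*)$-cover of degree $m$, then every ball $B(y,R)\subset N$ with $R\le R_0$ contains a ball of radius
\[
c\,m^{-\alpha}R
\]
which does not meet $fB_f$.
\end{theorem}

In particular, all $m$ branches of $f\inv$ are defined on the smaller ball. The constants are explicit, and $\alpha\le C(n)L^{4n}\lambda^{n^2}\log(2L\lambda)$.

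The proof rests on a strengthening of Newman's theorem, Proposition \ref{prop:majority} below. Informally, it says the following:
\begin{itemize}
\item[]\emph{If $k\ge2$ sheets of a BLD-map are near a given sheet at one scale, then, somewhere at the next scale, at most $k/2$ of them remain near it.}
\end{itemize}

\subsection*{Separation of fibers}

Newman's theorem \cite{Ne} forbids a non-trivial periodic homeomorphism of a manifold to have uniformly small orbits; McAuley and Robinson \cite{MR} proved a version for fibers of finite-to-one open maps. Luisto \cite{Lu19} related a scale-invariant form of this property to porosity of the branch set of a BLD-map. In the linearly locally contractible setting, the property is obtained by constructing an approximate right inverse of the map and computing its degree; see Guo--Williams \cite{GW,GWp} and Zhong \cite[Proposition 5.4]{Zh}. The conclusion is that some fiber has large diameter. This may separate just one sheet from the rest, and \eqref{eq:zhong} reflects a recursion with $m-1$ such steps.

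We use the same degree argument, but we need far less to run it. Two majorities in a finite set always intersect. Hence an approximate right inverse exists as soon as \emph{more than half} of the nearby sheets stay together, whatever the other sheets do. As a result, the number of close pairs of sheets decreases on average by a fixed factor from each scale to the next. This yields a substitute for the Riemann--Hurwitz bound.

\begin{theorem}\label{thm:volume}
There exists $\eps=\eps(n,L,\lambda)>0$ such that, for every $(L,\lambda,r_*)$-cover $f\colon X\to N$ of degree $m$, every $y\in N$, and all $0<r\le R\le R_0$,
\[
\vol\{z\in B(y,R):\dist(z,fB_f)<r\}\le 4^n\,m\left(\frac rR\right)^{\eps}R^n.
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
The sets $B_f$ and $fB_f$ have Assouad dimension at most $n-\eps(n,L,\lambda)$.
\end{corollary}

The dimension bound in \cite[Theorem 1.5]{Zh} deteriorates with the degree. Bounds for the \emph{Hausdorff} dimension of branch sets and their images go back to Sarvas \cite{Sa}, Bonk--Heinonen \cite{BH} and Onninen--Rajala \cite{OR} for quasiregular maps, and to Guo--Williams \cite{GW,GWp} for maps between metric manifolds. For such bounds it suffices to decompose the set into countably many porous pieces. Theorem \ref{thm:volume}, in contrast, controls the whole set at each scale.

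\subsection*{Polynomial porosity and its exponent}

To find a hole in the domain of the map, it is enough to isolate a single sheet. The exponent is then only logarithmic in $L$ and $\lambda$.

\begin{theorem}\label{thm:source}
There exists $\beta\le C(n)\log(2L\lambda)$ such that, for every $(L,\lambda,r_*)$-cover $f\colon X\to N$ of degree $m$, each ball $B(x,R)\subset X$ with $R\le R_0$ contains a ball of radius $m^{-\beta}R/(8L^2\sqrt n)$ on which $f$ is injective.
\end{theorem}

In the target the exponent has to be much larger. Unlike the exponent $1/2$ for the $2$-sphere, it cannot be chosen to depend on the dimension alone.

\begin{theorem}\label{thm:example}
Let $n\ge3$. There exist a flat $n$-torus $N$, a cube $I\subset N$, and constants $c_0,\lambda_0>0$ with the following property. For every $\lambda\ge\lambda_0$ there is $r_*>0$ such that, for infinitely many $m$, some $(1,\lambda,r_*)$-cover $f\colon X\to N$ of degree $m$ satisfies
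\[
\dist(y,fB_f)\le m^{-c_0\lambda}\quad\text{for all } y\in I.
\]
\end{theorem}

Thus, for $n\ge3$, $L=1$ and large $\lambda$, the optimal exponent in Theorem \ref{thm:main} lies between $c_0\lambda$ and $C(n)\lambda^{n^2}\log\lambda$. We do not determine its exact order of growth.

\medskip\noindent
The plan of the article is the following. Section \ref{sec:prelim} collects the facts on BLD-maps that we need and fixes the constants. Section \ref{sec:newman} contains the majority version of Newman's theorem. In Section \ref{sec:decay} we count close pairs of sheets and prove Theorem \ref{thm:volume} and Corollary \ref{cor:dim}. Theorems \ref{thm:main} and \ref{thm:source} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:example} in the appendix.

\section{Preliminaries on BLD-maps}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:proof}, $f\colon X\to N$ is an $(L,\lambda,r_*)$-cover of degree $m$. The metrics of $X$ and $N$ are $d$ and $d_N$. Balls are open, and homology has integer coefficients.

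\subsection{Local index and degree}

The following facts are standard; see \cite[Chapter I]{Ri} and \cite{Va}. The fibers of $f$ are finite. The local index $i_f(x)$ is a positive integer, it is at least $2$ exactly on $B_f$, and
\[
\sum_{x\in f\inv(y)}i_f(x)=m\quad\text{for all } y\in N.
\]
Suppose that the points $z\in f\inv(y)$ are given pairwise disjoint neighborhoods $U_z$. Then, for $y'$ close to $y$, the fiber $f\inv(y')$ lies in their union and
\begin{equation}\label{eq:localsum}
\sum_{x\in f\inv(y')\cap U_z}i_f(x)=i_f(z).
\end{equation}

Let $P\subset\R^n$ be a closed cube and let $s\colon P\to X$ be continuous. For $z\notin s(\partial P)$, the degree $\deg(s,z)$ is the image of the fundamental class under
\[
s_*\colon H_n(P,\partial P)\to H_n(X,X\setminus\{z\})=\Z.
\]
It is locally constant on $X\setminus s(\partial P)$ and vanishes outside $s(P)$. By excision, $H_n(X,X\setminus f\inv(y))$ is the direct sum of the groups $H_n(X,X\setminus\{z\})$ over $z\in f\inv(y)$. Therefore, for $y\notin f(s(\partial P))$,
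\begin{equation}\label{eq:chain}
\deg(f\circ s,y)=\sum_{z\in f\inv(y)}i_f(z)\deg(s,z).
\end{equation}

\subsection{Path-lifting and matching of fibers}

The map $f$ is $L$-Lipschitz. Every rectifiable path $\gamma$ in $N$ has a lift starting at any prescribed preimage of its initial point, and the lift has length at most $L\operatorname{length}(\gamma)$; see \cite{Lu17} or \cite[Lemma 2.5]{Zh}.

A \emph{labeling} of the fiber over $y$ is a list $(x_1,\dots,x_m)$ in which each $x\in f\inv(y)$ occurs exactly $i_f(x)$ times. The next lemma is a version with multiplicities of the correspondence between fibers in Luisto \cite[Lemma 4.4]{Lu17} and Pankka--Soultanis \cite[Section 3 and Appendix A]{PS}. We include the proof.

\begin{lemma}\label{lem:match}
Let $y,y'\in N$ and let $(x_1,\dots,x_m)$ be a labeling of the fiber over $y$. Then the fiber over $y'$ has a labeling $(x_1',\dots,x_m')$ satisfying
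\[
d(x_\mu,x'_\mu)\le L\,d_N(y,y')\quad\text{for }\mu=1,\dots,m.
\]
\end{lemma}

\begin{proof}
Let $D(y,y')$ be the minimum of $\max_\mu d(x_\mu,x_\mu')$ over all labelings of the fiber over $y'$. It does not depend on the labeling over $y$, and $D$ is a metric on $N$. We have to show that $D\le Ld_N$.

Fix $y$ and choose $\eta>0$ so that distinct points of $f\inv(y)$ are more than $2\eta$ apart. Let $y'$ be so close to $y$ that $Ld_N(y,y')<\eta$ and that the statement containing \eqref{eq:localsum} holds with $U_z=B(z,\eta)$. Given $x\in f\inv(y')\cap U_z$, lift a shortest geodesic from $y'$ to $y$, starting at $x$. The lift ends at a point of $f\inv(y)$ within distance $Ld_N(y,y')<\eta$ of $x$, and this point must be $z$. By \eqref{eq:localsum},
\begin{equation}\label{eq:pointwise}
D(y,y')\le Ld_N(y,y')\quad\text{for all $y'$ in a neighborhood of $y$.}
\end{equation}

Now let $\gamma\colon[0,T]\to N$ be a shortest geodesic of unit speed, and let $t_0$ be the supremum of the set of those $t$ for which $D(\gamma(0),\gamma(t))\le Lt$. By \eqref{eq:pointwise} at $\gamma(t_0)$ and the triangle inequality, $t_0$ belongs to this set and $t_0=T$.
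\end{proof}

\subsection{Charts and constants}

We set
\[
\Lambda=2L,\qquad a=\Lambda\sqrt n,\qquad b=11an\lambda^n,
\]
and let $M$ be the smallest odd integer satisfying
\begin{equation}\label{eq:M}
M\ge 29\,a\Lambda^2b=5104\,n^2L^4\lambda^n.
\end{equation}
Choose $R_N>0$ so that, for every $y\in N$, the exponential map at $y$ is a $2$-bilipschitz diffeomorphism from the Euclidean ball $B^n(R_N)$ onto $B(y,R_N)$. Put
\begin{equation}\label{eq:eps}
\eps=\frac{1}{4M^n\log M},\qquad R_0=\min\left\{\frac{R_N}{2\sqrt n},\frac{r_*}{2}\right\}.
\end{equation}

Given a base point $y\in N$, we identify $B(y,R_N)$ with $B^n(R_N)$ by positively oriented normal coordinates. We write $|\cdot|$ and $\|\cdot\|_\infty$ for the Euclidean and maximum norms in this chart. A closed cube $Q$ with sides parallel to the axes has center $c_Q$ and side length $\ell(Q)$. We call $Q$ \emph{admissible} if $Q\subset\overline{B^n}(R_N/2)$ and $\ell(Q)\le r_*$. For an admissible cube we have $\ell(Q)\le R_N$, and hence
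\begin{equation}\label{eq:chartlip}
f(x)\in Q,\quad d(x,x')\le \frac{\ell(Q)}{2\Lambda}
\quad\Longrightarrow\quad
|f(x)-f(x')|\le\Lambda d(x,x');
\end{equation}
in particular, $f(x')$ then lies in the chart.

The \emph{children} of $Q$ are the $M^n$ cubes of side $\ell(Q)/M$ obtained by subdividing $Q$. Since $M$ is odd, one of them has center $c_Q$.

\section{A majority version of Newman's theorem}\label{sec:newman}

\subsection{Discrete sections}

We first show that, if $f$ has a Lipschitz section over a fine grid, then the section passes through an isolated sheet. The extension over skeleta and the degree computation are adapted from \cite{GWp} and \cite[Section 5]{Zh}.

\begin{lemma}\label{lem:section}
Let $Q$ be an admissible cube, $h=\ell(Q)/M$, and let $G$ be the set of centers of the children of $Q$. Suppose that $s\colon G\to X$ satisfies $f\circ s=\id_G$ and
\begin{equation}\label{eq:gridlip}
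d(s(v),s(v'))\le5ah\quad\text{whenever } \|v-v'\|_\infty\le h.
\end{equation}
Then $i_f(s(c_Q))=1$, and no other point of $f\inv(c_Q)$ is within distance $2ah$ of $s(c_Q)$.
\end{lemma}

\begin{proof}
Let $P$ be the cube with center $c_Q$ and side $(M-1)h$. It is a cubical complex with vertex set $G$ and cells of side $h$. By \eqref{eq:M},
\begin{equation}\label{eq:small}
bh<12a\Lambda bh<\frac{\ell(Q)}{2\Lambda}<r_*.
\end{equation}

\emph{Step 1: extension.} Put $b_k=11ak\lambda^k$, so that $b_0=0$ and $b_n=b$. We extend $s$ continuously over the skeleta of $P$ in such a way that
\begin{equation}\label{eq:faces}
d(s(p),s(v))\le b_kh\quad\text{if $p$ lies in a $k$-cell having $v$ as a vertex.}
\end{equation}
Suppose that this has been done on the $k$-skeleton, where $k<n$. Let $F$ be a $(k+1)$-cell and $v_0$ one of its vertices. By \eqref{eq:gridlip} and \eqref{eq:faces},
\[
s(\partial F)\subset B(s(v_0),(b_k+6a)h).
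\]
This radius is at most $bh<r_*$, so $s|_{\partial F}$ extends to a map of $F$ into $B(s(v_0),\lambda(b_k+6a)h)$. Since $\lambda(b_k+6a)+5a\le b_{k+1}$, condition \eqref{eq:faces} holds on $F$ for all of its vertices.

We obtain a continuous map $s\colon P\to X$. By \eqref{eq:faces}, \eqref{eq:small} and \eqref{eq:chartlip},
\begin{equation}\label{eq:almostinverse}
|f(s(p))-p|\le\Lambda bh+\sqrt n\,h\le2\Lambda bh\quad\text{for all }p\in P.
\end{equation}

\emph{Step 2: localization.} Let $B=B(s(c_Q),12a\Lambda bh)$. We claim that
\begin{equation}\label{eq:local}
s(P)\cap f\inv(c_Q)\subset B\qquad\text{and}\qquad s(\partial P)\cap B=\varnothing.
\end{equation}
Suppose that $f(s(p))=c_Q$. Then $\|p-c_Q\|_\infty\le2\Lambda bh$ by \eqref{eq:almostinverse}. Rounding each coordinate of $p$ towards $c_Q$, we find a vertex $v$ of a cell containing $p$ for which $\|v-c_Q\|_\infty\le2\Lambda bh$. At most $2\Lambda b$ applications of \eqref{eq:gridlip} give $d(s(v),s(c_Q))\le10a\Lambda bh$. Together with \eqref{eq:faces}, this shows that $s(p)\in B$.

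If $p\in\partial P$, then $|p-c_Q|\ge(M-1)h/2\ge14a\Lambda^2bh$. Thus $|f(s(p))-c_Q|\ge12a\Lambda^2bh$ by \eqref{eq:almostinverse}. On the other hand, $|f(z)-c_Q|<12a\Lambda^2bh$ for $z\in B$ by \eqref{eq:chartlip}. This proves \eqref{eq:local}.

\emph{Step 3: degree.} By \eqref{eq:almostinverse}, the straight-line homotopy from $f\circ s$ to the inclusion of $P$ avoids $c_Q$ on $\partial P$. Hence $\deg(f\circ s,c_Q)=1$. The ball $B$ is connected, because $X$ is a length space. By \eqref{eq:local}, the function $\deg(s,\cdot)$ therefore has a constant value $k\in\Z$ on $B$, and it vanishes on $f\inv(c_Q)\setminus B$. Formula \eqref{eq:chain} now reads
\[
1=k\sum_{z\in f\inv(c_Q)\cap B}i_f(z).
\]
The sum is a positive integer, so it equals $1$. As the radius of $B$ exceeds $2ah$, the lemma follows.
\end{proof}

\subsection{Labeled fibers and clusters}\label{sec:labels}

Fix an admissible cube $Q^0$. Its \emph{descendants of generation $j$} are the $M^{nj}$ cubes obtained from it by $j$ successive subdivisions; they are all admissible.

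Choose a labeling $(x_\mu(Q^0))_{\mu=1}^m$ of the fiber over the center of $Q^0$. Using Lemma \ref{lem:match}, choose inductively, for each descendant $Q$, a labeling $(x_\mu(Q))_{\mu=1}^m$ of the fiber over $c_Q$ in such a way that
\begin{equation}\label{eq:parent}
d(x_\mu(Q),x_\mu(Q'))\le\Lambda|c_Q-c_{Q'}|\le\frac{a}{2}\,\ell(Q)
\end{equation}
for every label $\mu$ and every child $Q'$ of $Q$. We define the \emph{cluster} of $\mu$ over $Q$ by
\[
S_\mu(Q)=\{\nu\in\{1,\dots,m\}:d(x_\mu(Q),x_\nu(Q))\le2a\ell(Q)\}.
\]
Note that $\mu\in S_\mu(Q)$.

The labelings over two neighboring children need not be close to each other, since $f$ may have monodromy. The next lemma takes this into account.

\begin{lemma}\label{lem:nested}
Let $Q'$ and $Q''$ be children of $Q$, possibly equal, and let $h=\ell(Q)/M$. Let $\pi$ be a permutation of the labels satisfying
\begin{equation}\label{eq:pi}
d(x_\nu(Q'),x_{\pi(\nu)}(Q''))\le ah\quad\text{for all }\nu.
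\end{equation}
Then $\pi(S_\mu(Q'))\subset S_\mu(Q)$ for every $\mu$. In particular, $S_\mu(Q')\subset S_\mu(Q)$.
\end{lemma}

\begin{proof}
Let $\nu\in S_\mu(Q')$, and consider the chain of points
\[
x_\mu(Q),\quad x_\mu(Q'),\quad x_\nu(Q'),\quad x_{\pi(\nu)}(Q''),\quad x_{\pi(\nu)}(Q).
\]
The consecutive distances are at most $a\ell(Q)/2$, $2ah$, $ah$ and $a\ell(Q)/2$. Since $M\ge3$, their sum is at most $2a\ell(Q)$. For the last assertion, take $Q''=Q'$ and $\pi=\id$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:majority}
Let $Q$ be a descendant of $Q^0$, and let $\mu$ be a label with $\#S_\mu(Q)\ge2$. Then $Q$ has a child $Q'$ for which
\[
\#S_\mu(Q')\le\tfrac12\,\#S_\mu(Q).
\]
\end{proposition}

\begin{proof}
Suppose that $\#S_\mu(Q')>\frac12\#S_\mu(Q)$ for every child $Q'$. Put $h=\ell(Q)/M$ and define $s(c_{Q'})=x_\mu(Q')$. We verify that $s$ satisfies \eqref{eq:gridlip}.

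Let $Q'$ and $Q''$ be children with $\|c_{Q'}-c_{Q''}\|_\infty\le h$. Then $Ld_N(c_{Q'},c_{Q''})\le ah$, so Lemma \ref{lem:match} provides a permutation $\pi$ satisfying \eqref{eq:pi}. By Lemma \ref{lem:nested}, both $\pi(S_\mu(Q'))$ and $S_\mu(Q'')$ are subsets of $S_\mu(Q)$. Each contains more than half of its elements, so they intersect. Choose $\nu\in S_\mu(Q')$ with $\pi(\nu)\in S_\mu(Q'')$. Passing through $x_\nu(Q')$ and $x_{\pi(\nu)}(Q'')$, we obtain
\[
d(x_\mu(Q'),x_\mu(Q''))\le2ah+ah+2ah=5ah.
\]

Thus Lemma \ref{lem:section} applies. It says that $\#S_\mu(Q')=1$ for the child $Q'$ centered at $c_Q$. Our assumption then gives $\#S_\mu(Q)<2$, a contradiction.
\end{proof}

\section{Decay estimates for close pairs}\label{sec:decay}

\subsection{Counting close pairs}

For a descendant $Q$ of $Q^0$, let
\[
\Delta(Q)=\sum_{\mu=1}^m(\#S_\mu(Q)-1).
\]
This is the number of ordered pairs of distinct labels whose points over $c_Q$ are within distance $2a\ell(Q)$ of each other. Like a discriminant, it detects branching.

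\begin{lemma}\label{lem:detect}
If $\dist(z,fB_f)\le\ell(Q)$ for some $z\in Q$, then $\Delta(Q)\ge2$.
\end{lemma}

\begin{proof}
Since $fB_f$ is compact, there is $w\in fB_f$ with
\[
d_N(w,c_Q)\le\ell(Q)+\sqrt n\,\ell(Q)\le2\sqrt n\,\ell(Q).
\]
Some point occurs twice in each labeling of the fiber over $w$. By Lemma \ref{lem:match}, there are labels $\mu\neq\nu$ for which
\[
d(x_\mu(Q),x_\nu(Q))\le2Ld_N(w,c_Q)\le2a\ell(Q).
\]
Both $(\mu,\nu)$ and $(\nu,\mu)$ are counted in $\Delta(Q)$.
\end{proof}

\begin{proposition}\label{prop:decay}
The average of $\Delta$ over the descendants of $Q^0$ of generation $j$ is at most $m(m-1)M^{-2\eps j}$.
\end{proposition}

\begin{proof}
Fix a descendant $Q$ and a label $\mu$, and put $k=\#S_\mu(Q)$. By Lemma \ref{lem:nested}, we have $\#S_\mu(Q')-1\le k-1$ for all children $Q'$ of $Q$. If $k\ge2$, Proposition \ref{prop:majority} gives one child for which $\#S_\mu(Q')-1\le(k-1)/2$. If $k=1$, this holds for every child. Summing over $\mu$, we obtain
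\[
\frac1{M^n}\sum_{Q'}\Delta(Q')\le\left(1-\frac{1}{2M^n}\right)\Delta(Q)\le M^{-2\eps}\Delta(Q),
\]
where we used that $M^{2\eps}=\exp(1/(2M^n))$ by \eqref{eq:eps}. Since $\Delta(Q^0)\le m(m-1)$, the claim follows by induction on $j$.
\end{proof}

\subsection{Volume and dimension estimates}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
In the chart based at $y$, the cube $Q^0=[-R,R]^n$ is admissible and contains $B(y,R)$. Choose $j\ge0$ so that
\[
2RM^{-j-1}<r\le2RM^{-j}.
\]
Then $M^{-2\eps j}\le M^{2\eps}(r/R)^{2\eps}\le2(r/R)^{2\eps}$.

Let $E$ be the set in the statement. By Lemma \ref{lem:detect}, it is covered by the descendants $Q$ of generation $j$ with $\Delta(Q)\ge2$. By Proposition \ref{prop:decay}, the proportion of such cubes is at most
\[
\tfrac12m^2M^{-2\eps j}\le m^2(r/R)^{2\eps}.
\]
The exponential map increases volume by a factor of at most $2^n$. Hence
\[
\vol E\le4^nR^n\min\{1,m^2(r/R)^{2\eps}\}\le4^nR^n\,m\,(r/R)^\eps.\qedhere
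\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Since both sets are compact, only small radii matter. Let $r\le R\le R_0/2$. The balls of radius $r/2$ centered at the points of an $r$-separated subset of $fB_f\cap B(y,R)$ are disjoint, lie in $B(y,2R)$, and have volume at least $c(n)r^n$. By Theorem \ref{thm:volume}, such a subset has at most $C(n)m(R/r)^{n-\eps}$ points. This proves the claim for $fB_f$.

Now let $A$ be an $r$-separated subset of $B_f\cap B(x,R)$, where $r\le R\le R_0/(2L)$. By the first part, $fA$ is covered by at most $C(n,L)m(R/r)^{n-\eps}$ balls of radius $r/(3L)$. If $z\in A$ is mapped into one of these balls, then path-lifting shows that $z$ is within distance $r/3$ of the fiber over its center. Thus at most $m$ points of $A$ are mapped into each ball, and $\#A\le C(n,L)m^2(R/r)^{n-\eps}$.
\end{proof}

\section{Proof of the polynomial porosity theorems}\label{sec:proof}

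\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the theorem with
\[
\alpha=\frac1\eps=4M^n\log M\qquad\text{and}\qquad c=\frac{1}{M\sqrt n}.
\]
If $m=1$, there are no branch values, so assume that $m\ge2$.

In the chart based at $y$, let $Q^0$ be the cube with center $y$ and side $R/\sqrt n$. It is admissible and lies in the closed ball $\overline B(y,R/2)$. Let $j\ge1$ be the smallest integer for which $M^j\ge m^{\alpha}$. By Proposition \ref{prop:decay}, the average of $\Delta$ over generation $j$ is less than $1$. Hence $\Delta(Q)=0$ for some descendant $Q$ of this generation.

By Lemma \ref{lem:detect}, the ball $B(c_Q,\ell(Q))$ does not meet $fB_f$. Since $\ell(Q)\le R/2$, it is contained in $B(y,R)$. Finally, $M^j\le Mm^\alpha$, so
\[
\ell(Q)=\frac{R}{M^j\sqrt n}\ge c\,m^{-\alpha}R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Let $\beta=\log_2M$. In the chart based at $f(x)$, let $Q^0$ be the cube with center $f(x)$ and side $R/(4a)$. Choose a label $\mu$ with $x_\mu(Q^0)=x$. After at most $\log_2m$ applications of Proposition \ref{prop:majority}, we reach a descendant $Q$ with $S_\mu(Q)=\{\mu\}$ and
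\[
\ell(Q)\ge m^{-\beta}\frac{R}{4a}.
\]
Put $x'=x_\mu(Q)$ and $B=B(x',\ell(Q)/L)$. The radius of $B$ is at least $m^{-\beta}R/(8L^2\sqrt n)$. Summing \eqref{eq:parent} over the generations gives $d(x,x')\le a\ell(Q^0)=R/4$, and therefore $B\subset B(x,R)$.

Suppose that two distinct points of $B$ have the same image $w$. Then $d_N(w,c_Q)<\ell(Q)$. By Lemma \ref{lem:match}, there are two distinct labels $\nu$ satisfying
\[
d(x',x_\nu(Q))\le\ell(Q)/L+L\ell(Q)\le2a\ell(Q).
\]
This contradicts $\#S_\mu(Q)=1$. Thus $f$ is injective on $B$.
\end{proof}

\appendix

\section{A lower bound for the porosity exponent}

Here we prove Theorem \ref{thm:example}. We join sheets in a chain along slits, as in \cite[Theorem 1.8]{Zh}, and then distort different pairs of sheets by different quasisymmetric maps. Each of these maps spreads a line over a set of dimension close to $n$. Their construction is that of Gehring and V\"ais\"al\"a \cite{GV}; we need to keep track of the constant. Throughout, $n\ge3$, $I=[-1,1]^n$, and $c$, $C$ denote positive constants depending only on $n$.

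A homeomorphism $\Phi$ of $\R^n$ is \emph{weakly $H$-quasisymmetric} if $|x-x'|\le|x-x''|$ implies that $|\Phi(x)-\Phi(x')|\le H|\Phi(x)-\Phi(x'')|$.

\begin{lemma}\label{lem:qs}
There is $C_0=C_0(n)\ge1$ with the following property. For every $0<\delta\le1/2$, there is a weakly $(C_0/\delta)$-quasisymmetric homeomorphism $\Phi$ of $\R^n$ which is the identity outside $I$. Moreover, for each $k\ge1$, there is a union $E_k\subset I$ of $2^{nk}$ disjoint cubes of side $2^{1-k}(1-\delta)^k$, each of which contains the image under $\Phi$ of a point of the $x_1$-axis.
\end{lemma}

\begin{proof}
Choose maps $\sigma_w(x)=u_w+\tau x$, indexed by $w\in\{\pm1\}^n$, where $0<\tau\le1/4$ and the points $u_w$ lie on the $x_1$-axis. We require the cubes $\sigma_wI$ to be disjoint and contained in the interior of $I$. There is a diffeomorphism $\phi_0$ of $\R^n$, equal to the identity outside $I$, for which $\phi_0(\sigma_w(x))=w/2+x/4$ for $x\in I$. Indeed, we may shrink the cubes, move them to their new positions keeping them disjoint, expand them, and extend this isotopy. These choices depend only on $n$.

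Put $\tau'=(1-\delta)/2$ and $\sigma'_w(x)=w/2+\tau'x$. In each cube $w/2+I/2$, consider the map which is radial about $w/2$ with respect to the maximum norm, and whose radial part is the piecewise linear function with values $0$, $\tau'$, $1/2$ at $0$, $1/4$, $1/2$. Following $\phi_0$ by these maps gives a homeomorphism $\phi$ which is the identity outside $I$ and satisfies $\phi\circ\sigma_w=\sigma'_w$ on $I$. It is $C$-Lipschitz and its inverse is $(C/\delta)$-Lipschitz.

Let $\Phi_0=\id$. Define $\Phi_{k+1}=\sigma_w'\circ\Phi_k\circ\sigma_w\inv$ on each cube $\sigma_wI$, and $\Phi_{k+1}=\phi$ elsewhere. These homeomorphisms converge uniformly to a map $\Phi$ satisfying $\Phi\circ\sigma_w=\sigma_w'\circ\Phi$ on $I$.

Call $\sigma_{w_1}\cdots\sigma_{w_k}I$ a cube of \emph{level} $k$. It is centered on the $x_1$-axis, and $\Phi$ maps it into $\sigma'_{w_1}\cdots\sigma'_{w_k}I$. We let $E_k$ be the union of the latter cubes. The complement of a cube of level $k$ is mapped into the closure of the complement of the corresponding cube of $E_k$. Also, $\dist(\sigma_w'I,\partial I)=\delta/2$. Hence
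\begin{equation}\label{eq:gap}
|\Phi(x)-\Phi(x')|\ge(\tau')^k\delta/2
\end{equation}
whenever $x$ lies in a cube of level $k+1\ge2$ and $x'$ lies outside the cube of level $k$ containing it.

For $x\neq x'$, let $j(x,x')$ be the largest level of a cube containing both points, or $0$ if there is no such cube. Put $\kappa=\tau'/\tau\in[1,C]$. We claim that
\begin{equation}\label{eq:distortion}
c\,\delta\,\kappa^{j(x,x')}|x-x'|\le|\Phi(x)-\Phi(x')|\le C\kappa^{j(x,x')}|x-x'|.
\end{equation}
By self-similarity, we may assume that $j(x,x')=0$. If neither point lies in a cube of level $2$, then $\Phi$ agrees at both points with $\Phi_2$, which is $C$-Lipschitz and has a $(C/\delta)$-Lipschitz inverse. Otherwise $|x-x'|\ge c$, and \eqref{eq:distortion} follows from \eqref{eq:gap} and the bound $|\Phi-\id|\le C$. In particular, $\Phi$ is injective, and hence a homeomorphism.

Finally, let $0<|x-x'|\le|x-x''|$, and put $j'=j(x,x')$ and $j''=j(x,x'')$. If $j'\le j''+1$, the required inequality follows from \eqref{eq:distortion}. If $j'\ge j''+2$, then $|\Phi(x)-\Phi(x')|\le2\sqrt n(\tau')^{j''+1}$, whereas $|\Phi(x)-\Phi(x'')|\ge(\tau')^{j''+1}\delta/2$ by \eqref{eq:gap}.
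\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\lambda_0=30C_0$ and $\lambda\ge\lambda_0$. Put $\delta=15C_0/\lambda$ and $H=3C_0/\delta$, so that $\lambda=5H$. Let $\Phi$ and $E_k$ be as in Lemma \ref{lem:qs}. Fix a large integer $k$ and set
\[
q=\lceil 2^nnk(1-\delta)^{-nk}\rceil,\qquad m=2q.
\]

\emph{Step 1: translations.} Divide $I$ into $2^{nk}$ equal cubes. Choose $t_1,\dots,t_q$ independently and uniformly in $[-2,2]^n$. A given point of $I$ belongs to $t_j+E_k$ with probability $2^{-n}(1-\delta)^{nk}$. Hence the center of some cube of the subdivision is missed by all the sets $t_j+E_k$ with probability at most $2^{nk}e^{-nk}<1$. We fix $t_1,\dots,t_q$ so that no center is missed.

Let $K=1+4\sqrt n$ and $\chi(x)=\max\{0,1-\dist(x,I)/(4\sqrt n)\}$. The map $\Theta_j(x)=x+\chi(x)t_j$ differs from the identity by a $\frac12$-Lipschitz map. It is the translation by $t_j$ on $I$, and the identity outside $[-K,K]^n$. Therefore $\Psi_j=\Theta_j\circ\Phi$ is a weakly $H$-quasisymmetric homeomorphism supported in $[-K,K]^n$. We also regard it as a homeomorphism of the flat torus
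\[
N=\R^n/(20K\Z)^n=T^{n-2}\times T^2.
\]

\emph{Step 2: the cover.} Take $2q$ copies of $T^2$. For $1\le j\le q$, slit the copies $2j-1$ and $2j$ along $[0,2K]\times\{0\}$ and reglue them crosswise. For $1\le j<q$, do the same with the copies $2j$ and $2j+1$ along $[4K,5K]\times\{0\}$. This gives a closed connected oriented surface $\Sigma$ and a branched cover $p\colon\Sigma\to T^2$ of degree $m$ with only simple branch points. Let $X=T^{n-2}\times\Sigma$ and $F=\id\times p$.

The preimage under $F$ of $T^{n-2}\times(-3K,3K)^2$ has $q$ components $W_1,\dots,W_q$. Define $f=\Psi_j\circ F$ on $W_j$, and $f=F$ elsewhere. Then $f\colon X\to N$ is an orientation-preserving, continuous, open and discrete map of degree $m$, and $B_f=B_F$. We give $X$ the pullback length metric
\[
d(x,x')=\inf\{\operatorname{length}(f\circ\gamma):\gamma\text{ joins $x$ to $x'$}\}.
\]
It is a compatible geodesic metric for which $f$ is $1$-BLD; see \cite[Theorem 1.4(i)]{Zh} and \cite{GWf}.

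The set $fB_f$ contains $\Psi_j(T^{n-2}\times\{0\})$ for every $j$. Since $n\ge3$, it thus meets each cube of each set $t_j+E_k$. By Step 1,
\[
\dist(y,fB_f)\le3\sqrt n\,2^{-k}\quad\text{for all }y\in I.
\]
As $k\to\infty$, the quotient $(\log m)/k$ tends to $-n\log(1-\delta)\le2n\delta$. Since $\log2>2/3$, it follows that, for all large $k$,
\[
3\sqrt n\,2^{-k}\le m^{-1/(3n\delta)}=m^{-c_0\lambda},\qquad\text{where } c_0=\frac1{45nC_0}.
\]

\emph{Step 3: contractibility.} This is a quantitative form of the quasisymmetric invariance in \cite[Theorem 1.7(ii)]{Zh}. The maps $\Psi_j\inv=\Phi\inv\circ\Theta_j\inv$ have a common modulus of continuity which is independent of $k$. We may therefore choose $0<r_*<1$, independently of $k$, so that
\begin{equation}\label{eq:rstar}
\overline B(\Psi(e),2Hr_*)\subset\Psi(B(e,1))
\end{equation}
for all $e\in N$ and all $\Psi\in\{\id,\Psi_1,\dots,\Psi_q\}$.

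Let $x\in X$ and $r<r_*$, and let $U$ be the component of $f\inv B(f(x),r)$ containing $x$. Then $B(x,r)\subset U$. If $U$ contains no branch point, then $f|_U$ is a covering of $B(f(x),r)$, and hence a homeomorphism onto this ball. Lifting radii shows that $B(x,r)=U$, so $B(x,r)$ is contractible.

Suppose now that $z\in U\cap B_f$, and put $e=F(z)$ and $w=f(z)$. Let $Z$ be the component of $F\inv B(e,1)$ containing $z$. The map $F|_Z$ is the standard double cover of $B(e,1)$, branched along a plane of codimension two through $e$. Thus $z$ is the only preimage of $e$ in $Z$, and the sets
\[
Z_t=Z\cap F\inv\overline B(e,t),\qquad 0<t<1,
\]
are contractible. On $\overline Z$ we have $f=\Psi\circ F$ for one of the maps $\Psi$ in \eqref{eq:rstar}. Consequently, a connected set which meets $Z$ and is mapped by $f$ into $\Psi(B(e,1))$ is contained in $Z$.

Let $t<1$ be the largest distance from $e$ to a point of $\Psi\inv\overline B(w,2r)$. By weak quasisymmetry,
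\[
f(U)\subset\overline B(w,2r)\subset\Psi(\overline B(e,t))\subset\overline B(w,2Hr).
\]
It follows that $U\subset Z_t$. Given $u\in Z_t$, lift the segment from $f(u)$ to $w$, starting at $u$. By \eqref{eq:rstar}, the lift stays in $Z$, and so it ends at $z$. Hence $d(u,z)\le2Hr$. We conclude that
\[
B(x,r)\subset Z_t\subset B(x,5Hr).
\]
As $Z_t$ is contractible, $X$ has contractibility data $(\lambda,r_*)$. Letting $k\to\infty$ gives infinitely many degrees $m$.
\end{proof}

\end{document}
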